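\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\ED}{EDdeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\title{\bf Euclidean Distance Geometry \\ of Camera Resectioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the least-squares problem of recovering a camera from the images of $n$ known points.
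We show that it has $\frac{80}{3}n^3-368n^2+\frac{5068}{3}n-2580$ complex critical points, as
conjectured by Connelly, Duff, and Loucks-Tavitas, and that the number of real local minima can
also be cubic in $n$. The count extends to cameras that map a projective space of any dimension
to a plane or a line.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{MSC2020:} 14N10, 14C17, 68T45, 90C26.}}

\section{Introduction}

Camera resectioning is the task of recovering an unknown camera from the images of points whose
positions in space are known. It is used to calibrate cameras and to add new views to a 3D
reconstruction. If the image measurements carry independent standard Gaussian noise, then the
most likely camera is the one that minimizes the reprojection error \cite[Chapter 7]{HZ}.

The question of how many critical points this problem has goes back to Agarwal, Duff, Lieblich,
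and Thomas \cite[\S 8.1, Q6]{ADLT}. On the basis of numerical experiments, Connelly, Duff, and
Loucks-Tavitas \cite{CDL} conjectured a cubic formula in the number of points. Duff and Rydell
\cite{DR} made further conjectures for cameras in other low dimensions. We prove the cubic
formula. More generally, we find the count whenever the image is a plane or a line.

A \emph{camera} from $\PP^N$ to $\PP^h$ is a tuple $(a_1,\ldots,a_h,c)$ of linear forms on
$\CC^{N+1}$, up to a common scalar. It sends a point $q$ to
$(a_1(q)/c(q),\ldots,a_h(q)/c(q))\in\CC^h$. The pinhole camera is the case $(N,h)=(3,2)$, and the
case $(2,2)$ is a homography of the plane. Given world points $q_1,\ldots,q_n\in\PP^N$ and data
$u=(u_{ki})\in\CC^{h\times n}$, the \emph{reprojection error} is
\begin{equation}\label{eqn:error}
  R_u(a_1,\ldots,a_h,c)=\sum_{k=1}^h\sum_{i=1}^n\Big(\frac{a_k(q_i)}{c(q_i)}-u_{ki}\Big)^2 .
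\end{equation}
The \emph{resectioning variety} $X_{N,h,n}\subseteq\CC^{h\times n}$ is the Zariski closure of the
set of matrices $(a_k(q_i)/c(q_i))$. Minimizing (\ref{eqn:error}) means finding the point of this
variety nearest to $u$. The \emph{Euclidean distance degree} $\ED(X_{N,h,n})$ is the number of
critical points of $y\mapsto\sum(y_{ki}-u_{ki})^2$ on the smooth locus of $X_{N,h,n}$, for generic
$u$ \cite{DHOST}. Our main result is the following.

\begin{theorem}[conjectured in \cite{CDL}]\label{thm:main}
For $n\geq 6$ generic points in $\PP^3$,
\[
  \ED(X_{3,2,n})=\frac{80}{3}n^3-368n^2+\frac{5068}{3}n-2580 .
\]
\end{theorem}

We obtain it from a formula valid in every dimension. Set $m=n-N-1$. A camera has $h(N+1)+N$
parameters, so there are more measurements than parameters exactly when $hm>N$. Square brackets
denote coefficients of power series.

\begin{theorem}\label{thm:general}
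Let $N\geq1$ and let $q_1,\ldots,q_n\in\PP^N$ be generic.
\begin{enumerate}
\item[\rm(a)] If $2m>N$, then
\[
  \ED(X_{N,2,n})=\sum_{r=0}^N\binom{2r}{r}\,[t^N\theta^r]\;(1-t)^{N+1}
  \Big(\frac{1+\theta t(1+t)}{1-\theta t(1-t)}\Big)^m .
\]
\item[\rm(b)] If $m>N$, then
\[
  \ED(X_{N,1,n})=[t^N]\;(1-t)^{N+1}\Big(\frac{1+2t}{1-2t}\Big)^m-\binom{n-2}{N}.
\]
\end{enumerate}
\end{theorem}

The number in (a) is a polynomial in $n$ of degree $N$. In Section~\ref{sec:real} we show that
real local minima alone can account for this order of growth.

\begin{theorem}\label{thm:real}
Let $h=2$ and $2m>N$.
\begin{enumerate}
\item[\rm(a)] For generic real points and data, the function (\ref{eqn:error}) attains its infimum
over real cameras, and it has a real critical point of each Morse index $0,1,\ldots,N$.
\item[\rm(b)] Fix $N$ and let $n$ be sufficiently large. On a nonempty open set of real points and
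data, the function (\ref{eqn:error}) has at least $\lfloor\frac{n-N}{2N}\rfloor^N$ local minima.
\end{enumerate}
\end{theorem}

\begin{example}[$N=1$, $h=2$, $n=3$]
A camera can send three given points of $\PP^1$ to any three distinct collinear points in the
plane. Hence $X_{1,2,3}$ is the hypersurface of collinear triples, and we are fitting a line to
three data points. There are two critical lines. They pass through the centroid of the data, in
the directions of the two eigenvectors of its scatter matrix. In Theorem~\ref{thm:general}(a) we
have $m=1$, and the terms $r=0$ and $r=1$ give $-2+4=2$.
\end{example}

We borrow our strategy from Friedman's work on the squared Grassmannian \cite{Friedman}. She counts
the critical points of a likelihood function by an Euler characteristic, and she evaluates it along
a map that deletes one vector. The fibers of that map are cut out by linear forms and one sum of
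squares, and all but one stratum drop out of the count. Deletion maps were used in this way earlier
in \cite{ABFKSTL}. We apply the idea to the space of residuals. In suitable coordinates a
residual is a pair of vectors, and deleting one of them again leaves a single contributing stratum.

The closest earlier result on cameras is the proof of the multiview conjecture by Maxim, Rodriguez,
and Wang \cite{MRW}. It concerns triangulation, where the cameras are known and the point is
unknown, and it also proceeds through Euler characteristics. Related counts for points confined
to a curve or a plane appear in \cite{FR,HS}. The varieties in these papers have dimension at most
three, whereas $X_{3,2,n}$ is singular and has dimension eleven. Our passage to residuals combines
the duality of \cite[Theorem 5.2]{DHOST} with the elimination of linear parameters known as variable
projection \cite{GP}.

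Section~\ref{sec:dual} introduces the space of residuals and expresses the Euclidean distance
degree through its Euler characteristic. Section~\ref{sec:stratification} computes this Euler
characteristic and proves Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:real}
treats real critical points.

\section{Dual Model}\label{sec:dual}

We use three properties of the Euler characteristic $\chi$ of complex varieties. It is additive
over partitions into locally closed subvarieties. If all fibers of a morphism $A\to B$ have Euler
characteristic $e$, then $\chi(A)=e\,\chi(B)$; see \cite[Proposition 1]{MacPherson}. A variety with
a free $\CC^*$-action has $\chi=0$. We also need the logarithmic Gauss--Bonnet theorem.

\begin{theorem}[see \cite{Aluffi}]\label{thm:GB}
Let $Y$ be a smooth projective variety of dimension $d$, and let $D=D_1+\cdots+D_r$ be a simple
normal crossing divisor with each $D_i$ smooth. Then
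\[
  \chi(Y\setminus D)=(-1)^d\int_Y c_d\big(\Omega^1_Y(\log D)\big)
  =\int_Y\frac{c(TY)}{(1+D_1)\cdots(1+D_r)} .
\]
\end{theorem}

From now on $h\in\{1,2\}$, $hm>N$, and $X=X_{N,h,n}$. Vectors in $\CC^n$ are multiplied
coordinatewise, and $\one$ is the all-ones vector. We write $\ip{\cdot}{\cdot}$ for the standard
bilinear form on $\CC^n$ and on $(\CC^n)^h$.

Choose homogeneous coordinates for the $q_i$ and identify each linear form with its vector of values
at them. The linear forms become a generic subspace $L\subset\CC^n$ of dimension $N+1$. Let
$W=L^\perp$, which has dimension $m$. A nonzero vector in $L$ has at most $N$ zero entries, and a
nonzero vector in $W$ has at least $N+2$ nonzero entries. Thus $cw\neq0$ for all nonzero $c\in L$
and $w\in W$. It follows that
\[
  F_c=cW \qquad\text{and}\qquad E_c=F_c^\perp=\{y\in\CC^n : cy\in L\}
\]
are the fibers of vector bundles $F\cong\mathcal O(-1)^m$ and $E$ on all of $\PP(L)=\PP^N$. The rank
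of $E$ is $N+1$, and $\one\in E_c$ for every $c$. Let
\[
  \cC=\{(c,y) : c\in\PP(L),\ y=(y_1,\ldots,y_h)\in E_c^h\},\qquad \dim\cC=N+h(N+1)<hn .
\]
The dense open subset of $\cC$ where all $c_i\neq0$ is the domain of (\ref{eqn:error}), via
$a_k=cy_k$. The reprojection error extends to $\cC$ as $R_u=\ip{u-y}{u-y}$. The projection
$(c,y)\mapsto y$ is proper, so its image is $X$. Its fiber over $y$ is the projectivization of
\[
  \Lambda(y)=\{c\in L : cy_k\in L\text{ for all }k\}.
\]
Put $X^{(j)}=\{y : \dim\Lambda(y)=j+1\}$. We first show that the large fibers are rare. Call $y$
\emph{exceptional} if $h=1$ and $y\in\CC\one$; such a $y$ lies in $X^{(N)}$.

\begin{lemma}\label{lem:small}
For $j\geq1$, the nonexceptional points of $X^{(j)}$ form a set of dimension at most
$\dim\cC-2j-1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of pairs $(\Lambda,y)$ such that $y$ is nonexceptional and
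$\Lambda\subseteq\Lambda(y)$ is a two-dimensional subspace. Its fibers over $X^{(j)}$ have dimension
$2(j-1)$. So it is enough to prove $\dim\mathcal P\leq\dim\cC-3$. This bound is $3N-1$ for $h=2$
and $2N-2$ for $h=1$.

\smallskip
\emph{Case $h=2$.} For $\Lambda\in\Gr(2,L)$, let $\Lambda W$ be the span of all products, and write
$\dim\Lambda W=m+\rho(\Lambda)$. We have $\Lambda\subseteq\Lambda(y)$ if and only if
$y_1,y_2\in(\Lambda W)^\perp$, a space of dimension $N+1-\rho(\Lambda)$. This space contains $\one$,
and $\dim\Lambda W\leq2m$, so $\rho(\Lambda)\leq\min(m,N)$. We claim that $\rho(\Lambda)\geq1$
always, and that
\begin{equation}\label{eqn:pencils}
  \dim\{\Lambda\in\Gr(2,L):\rho(\Lambda)\leq\rho\}\leq N+\rho-2
  \qquad\text{for }1\leq\rho<\min(m,N).
\end{equation}
The conditions $\rho(\Lambda)\leq\rho$ are closed in the flag variety of pairs $\Lambda\subseteq L$,
which is proper over $\Gr(N+1,n)$. By semicontinuity of fiber dimension, we may check the claim for
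one special $L$.

Fix distinct $\tau_1,\ldots,\tau_n\in\CC$, and let $L$ consist of the values of the binary forms of
degree $N$ at the points $(\tau_i,1)$. Then $W$ consists of the values of the forms of degree $m-1$,
with the $i$th coordinate divided by $\prod_{l\neq i}(\tau_i-\tau_l)$. Evaluation is injective on
forms of degree $N+m-1=n-2$, so we can compute $\dim\Lambda W$ with products of forms. Suppose that
the two forms spanning $\Lambda$ have a greatest common divisor of degree $\gamma\leq N-1$. Their
syzygies with coefficients of degree $m-1$ form a space of dimension $\max(0,m-N+\gamma)$. Hence
$\rho(\Lambda)=\min(m,N-\gamma)\geq1$. The set in (\ref{eqn:pencils}) is therefore the set of
pencils with a common factor of degree $N-\rho$. Its dimension is $(N-\rho)+2(\rho-1)$, which
proves the claim.

For $\rho<\min(m,N)$, the part of $\mathcal P$ with $\rho(\Lambda)=\rho$ now has dimension at most
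$(N+\rho-2)+2(N+1-\rho)\leq3N-1$. For $\rho=\min(m,N)$, it has dimension at most
$(2N-2)+2(N+1-\rho)=4N-2\rho$. This is at most $3N-1$ because $2\rho>N$.

\smallskip
\emph{Case $h=1$.} Here $m\geq N+1$. Containing a given $r$-dimensional subspace is a condition of
codimension $rm$ on $L$. So in any family of $r$-dimensional subspaces of $\CC^n$, the members
contained in a generic $L$ have codimension at least $rm$. We split $\mathcal P$ into three parts.

Suppose that $\dim(\Lambda+\Lambda y)=4$. The pairs $(\Lambda,y)\in\Gr(2,n)\times\CC^n$ depend on
$3n-4$ parameters, so this part has dimension at most $3n-4-4m=3N-1-m\leq2N-2$.

Suppose that $cy=\lambda c$ for some nonzero $c\in\Lambda$ and $\lambda\in\CC$. Then $y-\lambda\one$
is supported on the zeros of $c$, so its support has size $t$ with $1\leq t\leq N$. For
$c'\in\Lambda$, the vector $c'(y-\lambda\one)\in L$ has at least $n-N>N$ zeros and therefore
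vanishes. So $\Lambda$ vanishes on these $t$ coordinates. This part has dimension at most
$2(N-1-t)+(t+1)\leq2N-2$.

In the remaining case, $\dim(\Lambda+\Lambda y)\leq3$ gives a nonzero $c\in\Lambda$ with
$cy\in\Lambda$, while multiplication by $y$ has no eigenvector in $\Lambda$. Thus $c$ and $cy$ span
$\Lambda$, and $c,cy,cy^2$ are independent vectors in $L$. This forces $N\geq2$ and $m\geq3$. The
pairs $([c],y)$ depend on $2n-1$ parameters, so this part has dimension at most
$2n-1-3m=2N+1-m\leq2N-2$.
\end{proof}

Next we write down the critical equations. A tangent vector to $\cC$ at $(c,y)$ is a pair
$(\dot c,\dot y)$ with $\dot c\in L/\CC c$ and $\dot c\,y_k+c\,\dot y_k\in L$ for all $k$. Every
$\dot c$ occurs. Let $z=u-y$ be the \emph{residual}. The derivatives of $R_u$ along $E_c^h$ vanish
if and only if $z=cw$ with $w\in W^h$. In that case
$\ip{z}{\dot y}=\ip{w}{c\,\dot y}=-\ip{w}{\dot c\,y}$. Hence the critical scheme of $R_u$ on $\cC$
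is the fiber $I_u$ of the map $(c,y,z)\mapsto y+z$ over $u$, where the source is
\[
  I=\{(c,y,z) : y\in E_c^h,\ \ z=cw\in F_c^h,\ \ \ip{w}{\dot c\,y}=0\text{ for all }\dot c\in L\}.
\]
These equations have a dual reading. On the total space of $F^h$, consider the function
\[
  \Phi_u(c,z)=2\ip{u}{z}-\ip{z}{z}.
\]
Its derivative in the direction $(\dot c,\dot w)$ is $2\ip{u-z}{\dot c\,w+c\,\dot w}$. Setting
$y=u-z$, we see that $I_u$ is also the critical scheme of $\Phi_u$.

\begin{lemma}\label{lem:critical}
For generic $u$, the scheme $I_u$ is finite and reduced, and $\ip{z}{z}\neq0$ at each of its
points. Exactly $\ED(X)$ of its points lie over $X^{(0)}$, and these satisfy
$c_1\cdots c_n\neq0$. There are no other points if $h=2$, and $\binom{n-2}{N}$ other points if
$h=1$.
\end{lemma}

\begin{proof}
The map $L\to(\CC^n/L)^h$, $\dot c\mapsto\dot c\,y$, has kernel $\Lambda(y)$. So for $y\in X^{(j)}$,
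the last condition defining $I$ imposes exactly $N-j$ independent linear conditions on $w$. By
Lemma~\ref{lem:small}, the part of $I$ over the nonexceptional points of $X^{(j)}$ with $j\geq1$ has
dimension at most
\[
  (\dim\cC-2j-1)+j+hm-(N-j)=hn-1 .
\]
It is therefore disjoint from $I_u$ for generic $u$.

The set $X^{(0)}$ is open in $X$, and it is nonempty by Lemma~\ref{lem:small}. Over it, the proper
map $\cC\to X$ is bijective with injective differential. So it is an isomorphism there, and
$X^{(0)}$ is smooth. The part $I^{(0)}$ of $I$ over $X^{(0)}$ is the normal bundle of $X^{(0)}$. It is
smooth as a scheme and irreducible of dimension $hn$, and it is dense in the normal bundle of the
smooth locus of $X$. Thus its fiber over a generic $u$ consists of $\ED(X)$ reduced points, and
these avoid the proper closed subset $c_1\cdots c_n=0$.

Now let $h=1$ and $y\in\CC\one$. The last condition defining $I$ holds automatically. Since
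$\ip{z}{\one}=0$, the residual $z$ must be the orthogonal projection $u'$ of $u$ to $\one^\perp$.
So we are counting the preimages of $u'$ under the map $F\to\one^\perp$, $(c,z)\mapsto z$. Its
projectivization is a morphism $\PP^N\times\PP^{m-1}\to\PP^{n-2}$ between varieties of the same
dimension, which pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$. Its degree is $\binom{n-2}{N}$.
For generic $u$, the vector $z\in\one^\perp$ is a local coordinate on $F$ at each preimage, and
$\Phi_u$ equals $-\ip{z-u'}{z-u'}$ up to a constant. The bilinear form is nondegenerate on
$\one^\perp$, so these critical points are reduced.

Finally, near a generic $u$ each point of $I_u$ depends analytically on $u$. Since $z$ is orthogonal
to $dy$, we have $d\ip{z}{z}=2\ip{z}{du}$. If $\ip{z}{z}$ vanished identically, then so would $z$,
and $u$ would lie in $X$. This is impossible because $\dim X<hn$.
\end{proof}

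We define the \emph{dual model} to be the variety of normalized residuals
\[
  Z=\{(c,z) : c\in\PP^N,\ z\in F_c^h,\ \ip{u}{z}=1,\ \ip{z}{z}\neq0\}.
\]
The next count uses logarithmic forms as in \cite[Theorem 4]{CHKS}. It is a version of
\cite[Theorem 8.1]{AH} for a variety that maps to projective space but need not embed in it.

\begin{proposition}\label{prop:euler}
For generic $u$, the number of points of $I_u$ is $(-1)^{N+hm-1}\chi(Z)$.
\end{proposition}

\begin{proof}
Let $Y=\PP(F^h)\cong\PP^N\times\PP^{hm-1}$ be the bundle of lines in $F^h$. Then $\ell=\ip{u}{z}$
and $Q=\ip{z}{z}$ are sections of $\mathcal O_Y(1)$ and $\mathcal O_Y(2)$, and $Z$ is isomorphic to
$Y\setminus\{\ell Q=0\}$. The section $Q$ is not identically zero, because it is positive at real
points when $L$ is real.

At a point of $I_u$ we have $\ip{u}{z}=\ip{y+z}{z}=\ip{z}{z}\neq0$, so the point lies over $Z$. Over
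$Z$, write $z=t\bar z$, where $\bar z$ is a local generator of the tautological line. Evaluating
$\ell$ and $Q$ at $\bar z$, we get
\[
  \Phi_u=2t\ell-t^2Q=\ell^2/Q-Q\,(t-\ell/Q)^2 .
\]
So the critical scheme of $\ell^2/Q$ on $Z$ is isomorphic to $I_u$, which is finite and reduced.

Choose a log resolution $\widetilde Y\to Y$ of $\{Q=0\}$ that is an isomorphism over $\{Q\neq0\}$.
As $u$ varies, the sections $\ell$ have no common zero. By Bertini's theorem,
$D=\widetilde Y\setminus Z$ is a simple normal crossing divisor for generic $u$, and no component
of $D$ lies in both $\{\ell=0\}$ and $\{Q=0\}$. The form $d\log(\ell^2/Q)$ is a section of
$\Omega^1_{\widetilde Y}(\log D)$ with nonzero residue along every component of $D$. It therefore has
no zeros on $D$, and its zero scheme is $I_u$. Now apply Theorem~\ref{thm:GB}.
\end{proof}

For $h=2$, we change coordinates so that the sum of squares becomes bilinear. Put
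$z^\pm=z_1\pm\sqrt{-1}\,z_2$ and $v^\pm=(u_1\mp\sqrt{-1}\,u_2)/2$. The pair $(v^+,v^-)$ is generic,
and
\[
  Z=\{(c,z^+,z^-) : z^\pm\in F_c,\ \ \ip{v^+}{z^+}+\ip{v^-}{z^-}=1,\ \ \ip{z^+}{z^-}\neq0\}.
\]
The \emph{deletion map} forgets the second vector:
\[
  \pi: Z\to F,\qquad (c,z^+,z^-)\mapsto(c,z^+).
\]

\section{Stratification of the Dual Model}\label{sec:stratification}

We begin with $h=2$. The fibers of $\pi$ are defined by one linear equation and one linear
inequation. They are governed by the following stratum of the base:
\[
  S=\{(c,z)\in F : v^-\notin E_c,\ \ z-\lambda v^-\in E_c\text{ for some }\lambda\in\CC^*,\ \
  \ip{v^+}{z}\neq1\}.
\]

\begin{lemma}[The fibers]\label{lem:fibers}
The fibers of $\pi$ have Euler characteristic $1$ over $S$ and $0$ elsewhere. Hence
$\chi(Z)=\chi(S)$.
\end{lemma}

\begin{proof}
Fix $(c,z)\in F$, and let $\alpha$ and $\beta$ be the restrictions of $\ip{z}{\cdot}$ and
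$\ip{v^-}{\cdot}$ to $F_c$. The fiber is the subset of $F_c\cong\CC^m$ where $\beta=1-\ip{v^+}{z}$
and $\alpha\neq0$. If $\beta$ is the zero form, then the fiber is empty or isomorphic to
$\CC^*\times\CC^{m-1}$. If $\alpha$ and $\beta$ are linearly independent, then it is isomorphic to
$\CC^*\times\CC^{m-2}$. In both cases its Euler characteristic is zero.

Otherwise $\beta\neq0$ and $\alpha=\lambda\beta$ for some $\lambda\in\CC$. Since $E_c=F_c^\perp$,
this says that $v^-\notin E_c$ and $z-\lambda v^-\in E_c$. The fiber is then $\CC^{m-1}$ if
$\lambda(1-\ip{v^+}{z})\neq0$, and it is empty if not.
\end{proof}

Removing the scalar $\lambda$ leaves a variety of dimension $N$. Set
\[
  \Gamma^\circ=\{(c,z)\in F : z-v^-\in E_c,\ \ \ip{v^+}{z}\neq0\}.
\]

\begin{lemma}[The contributing stratum]\label{lem:stratum}
We have $\chi(S)=-\chi(\Gamma^\circ)$.
\end{lemma}

\begin{proof}
The scalar $\lambda$ is a regular function on $S$. The rule $(c,z)\mapsto(c,z/\lambda)$ maps $S$ to
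the variety $\{(c,z)\in F: v^-\notin E_c,\ z-v^-\in E_c\}$. The fiber over $(c,z)$ is
$\{\lambda\in\CC^* : \lambda\ip{v^+}{z}\neq1\}$. Its Euler characteristic is $-1$ if
$\ip{v^+}{z}\neq0$ and $0$ otherwise. Thus $-\chi(S)$ is the Euler characteristic of the part of
$\Gamma^\circ$ where $v^-\notin E_c$. The rest of $\Gamma^\circ$ is defined by $v^-\in E_c$,
$z\in E_c\cap F_c$, and $\ip{v^+}{z}\neq0$. Scaling $z$ is a free $\CC^*$-action on it, so it
contributes nothing.
\end{proof}

To compute $\chi(\Gamma^\circ)$, we compactify it. The points at infinity will form the variety
\[
  K=\{(c,[z])\in\PP(F) : z\in E_c\}.
\]
This is the zero locus of the section $\sigma=\ip{z}{\cdot}|_{F_c}$ of the rank $m$ bundle
$F^*\otimes\mathcal O(1)$ on $\PP(F)$. The following lemma does not involve $h$.

\begin{lemma}[Transversality]\label{lem:transverse}
For generic $L$, the section $\sigma$ is transverse to the zero section.
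\end{lemma}

\begin{proof}
Write $z=cw$. Under the identification $W^*=\CC^n/L$, the section $\sigma$ is $c^2w \bmod L$. Let
$\mathcal Y$ be the smooth variety of triples $(L,c,w)$, where $L\in\Gr(N+1,n)$ has nonzero
Pl\"ucker coordinates, $c\in L\setminus0$, and $w\in L^\perp\setminus0$. By generic smoothness, it
suffices to show that $\sigma$ is transverse to zero on $\mathcal Y$. Note that $\mathcal Y$ is open
in a Grassmann bundle over the variety of pairs of nonzero vectors with $\ip{c}{w}=0$.

Let $(L,c,w)$ be a zero of $\sigma$. We have $z\neq0$ and $\sum_iz_i=0$. So the nonzero entries of
$z$ are not all equal, which means that $z$ and $z^2$ are linearly independent. In particular,
$c^2w\in L$ is not a multiple of $c$.

First fix $c$ and $w$, and move $L$ subject to $c\in L\subseteq w^\perp$. A tangent direction is any
$\eta\in{\rm Hom}(L/\CC c,\,w^\perp/L)$, and the derivative of $\sigma$ in this direction is
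$-\eta(c^2w)$. So the image of $d\sigma$ contains the hyperplane $w^\perp/L$ of $\CC^n/L$.

It remains to find a direction in which $\ip{\sigma}{w}=\sum_iz_i^2$ has nonzero derivative. Choose
$b\in\CC^n$ with $\ip{b}{z}=0$ and $\ip{b}{z^2}\neq0$. Replacing $c$ by $(\one+\varepsilon b)c$
preserves the equation $\ip{c}{w}=0$, so this deformation lifts to $\mathcal Y$. The derivative of
$\sum_iz_i^2$ along it is $2\ip{b}{z^2}\neq0$.
\end{proof}

Let $P=\PP(F\oplus\mathcal O)$ be the bundle of lines over $\PP^N$, with points $(c,[z:\lambda])$.
Let $\Gamma\subset P$ be the zero locus of the section $\ip{z-\lambda v^-}{\cdot}|_{F_c}$ of
$F^*\otimes\mathcal O_P(1)$. Then
\[
  \Gamma^\circ=\Gamma\setminus(D_1\cup D_2),\qquad\text{where }
  D_1=\{\lambda=0\}\text{ and }D_2=\{\ip{v^+}{z}=0\}.
\]

\begin{lemma}[The compactification]\label{lem:compactification}
For generic $(v^+,v^-)$, the section defining $\Gamma$ is transverse to zero, and $D_1$ and $D_2$
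cut out smooth divisors on $\Gamma$ that meet transversally.
\end{lemma}

\begin{proof}
On $D_1=\PP(F)$ the section restricts to $\sigma$. By Lemma~\ref{lem:transverse}, it is transverse to
zero at these points, and $\Gamma$ meets $D_1$ transversally in $K$. The sections $\ip{v^+}{z}$ have
no common zero on $K$, so $D_2$ is transverse to $K$ for generic $v^+$. This proves all assertions
along $D_1$.

On the chart $\lambda=1$, let $(v^+,v^-)$ vary as well. The $m$ equations
$\ip{z-v^-}{\cdot}|_{F_c}=0$ have independent differentials, as one sees by varying $v^-$. We show
that the differential of $\ip{v^+}{z}$ is independent of them. If $z\neq0$, then vary $v^+$. If
$v^+\notin E_c$, then vary $z$ and $v^-$ by the same vector of $F_c$. In the remaining case $z=0$
and $v^+,v^-\in E_c$. Then $u\in E_c^2\subseteq X$, which does not happen for generic data. Generic
smoothness completes the proof.
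\end{proof}

We can now count the points of $I_u$. Let $x$ be the hyperplane class on $\PP^N$. On the bundles
$P$ and $\PP(F)$, let $\zeta$ be the first Chern class of $\mathcal O(1)$. Since
$F\cong\mathcal O(-1)^m$, the projective bundle formula gives
\begin{equation}\label{eqn:push}
  \int_P g=[x^N]\Res_{\zeta=0}\frac{g\,d\zeta}{\zeta(\zeta-x)^m},\qquad
  \int_{\PP(F)} g=[x^N]\Res_{\zeta=0}\frac{g\,d\zeta}{(\zeta-x)^m}
\end{equation}
for any power series $g(x,\zeta)$. Here we expand in powers of $x$ before taking the residue.

\begin{proposition}\label{prop:count}
For generic $u$, the number of points of $I_u$ is
\[
  \sum_{r=0}^N\binom{2r}{r}[t^N\theta^r]\,(1-t)^{N+1}
  \Big(\frac{1+\theta t(1+t)}{1-\theta t(1-t)}\Big)^m\qquad\text{if }h=2,
\]
and it is $[t^N]\,(1-t)^{N+1}\big(\frac{1+2t}{1-2t}\big)^m$ if $h=1$.
\end{proposition}

\begin{proof}
Let $h=2$. By Proposition~\ref{prop:euler} and Lemmas~\ref{lem:fibers} and~\ref{lem:stratum}, the
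number is $(-1)^N\chi(\Gamma^\circ)$. We have $c(TP)=(1+x)^{N+1}(1+\zeta-x)^m(1+\zeta)$. The class of
$\Gamma$ is $(\zeta+x)^m$, and its normal bundle has total Chern class $(1+\zeta+x)^m$. Both $D_1$
and $D_2$ have class $\zeta$. Lemma~\ref{lem:compactification} and Theorem~\ref{thm:GB} give
\[
  \chi(\Gamma^\circ)=\int_P\frac{(1+x)^{N+1}(1+\zeta-x)^m(\zeta+x)^m}{(1+\zeta+x)^m(1+\zeta)} .
\]
Put $s=\zeta(1+\zeta)$. Then $(1+\zeta-x)(\zeta+x)=s+x-x^2$ and $(1+\zeta+x)(\zeta-x)=s-x-x^2$. By
(\ref{eqn:push}),
\[
  \chi(\Gamma^\circ)=[x^N]\,(1+x)^{N+1}\Res_{\zeta=0}
  \Big(\frac{s+x-x^2}{s-x-x^2}\Big)^m\frac{d\zeta}{s}.
\]
Substitute $x=-t$ and $\theta=-1/s$. The fraction in parentheses becomes
$\frac{1+\theta t(1+t)}{1-\theta t(1-t)}$, and the sign $(-1)^N$ is absorbed. The formula follows from
\[
  \Res_{\zeta=0}\theta^r\,\frac{d\zeta}{s}=(-1)^r[\zeta^r](1+\zeta)^{-r-1}=\binom{2r}{r}.
\]

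Let $h=1$. Then $Z$ is the complement of $\{Q=0\}\cup\{\ell=0\}$ in $\PP(F)$. The derivative of
$Q=\ip{z}{z}$ along $F_c$ is $2\sigma$, so any singular point of $\{Q=0\}$ lies in $K$. At a point of
$K$, the identity $Q=\sigma(z)$ gives $dQ=(d\sigma)(z)$, which is nonzero by
Lemma~\ref{lem:transverse}. So $\{Q=0\}$ is smooth, and $\{\ell=0\}$ is smooth and transverse to it
by Bertini's theorem. These divisors have classes $2\zeta$ and $\zeta$. Theorem~\ref{thm:GB} and
(\ref{eqn:push}) give
\[
  \chi(Z)=[x^N]\,(1+x)^{N+1}\Res_{\zeta=0}\Big(1+\frac1{\zeta-x}\Big)^m
  \frac{d\zeta}{(1+\zeta)(1+2\zeta)} .
\]
The coefficient of each power of $x$ in this form has poles only at $\zeta=0,-1,-\frac12$. The
residues at $-1$ and $-\frac12$ are $-\big(\frac{x}{1+x}\big)^m$ and $\big(\frac{2x-1}{2x+1}\big)^m$.
The first does not affect the coefficient of $x^N$, since $m>N$. By the residue theorem,
\[
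  \chi(Z)=(-1)^{m+1}[x^N]\,(1+x)^{N+1}\Big(\frac{1-2x}{1+2x}\Big)^m .
\]
Now substitute $x=-t$ and use Proposition~\ref{prop:euler}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Theorem~\ref{thm:general} follows from Lemma~\ref{lem:critical} and Proposition~\ref{prop:count}. To
evaluate it for $N=3$, note that
\[
  \log\frac{1+\theta t(1+t)}{1-\theta t(1-t)}
  =2\theta t+\big(\tfrac23\theta^3-2\theta^2\big)t^3+O(t^4).
\]
Multiply by $m$, exponentiate, and replace $\theta,\theta^2,\theta^3$ by $2,6,20$. The result is
\[
  1+4m\,t+12m^2t^2+\tfrac13(80m^3+4m)\,t^3+O(t^4).
\]
After multiplying by $(1-t)^4$, the coefficient of $t^3$ is
$\frac{80}{3}m^3-48m^2+\frac{76}{3}m-4$. With $m=n-4$, this is the polynomial in
Theorem~\ref{thm:main}, and the hypothesis $2m>3$ becomes $n\geq6$.
\end{proof}

For the pinhole camera and $n=6,7,8,9,10$, the degrees are $68$, $360$, $1036$, $2256$, and $4180$.
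Theorem~\ref{thm:general} gives the following polynomials in all formats with $N\leq3$ and $h\leq2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|c|}
\hline
(N,h) & \ED(X_{N,h,n}) & \text{range}\\
\hline
(1,1) & 3n-8 & n\geq4\\
(2,1) & \frac{15}{2}n^2-\frac{115}{2}n+108 & n\geq6\\
(3,1) & \frac{21}{2}n^3-\frac{317}{2}n^2+793n-1312 & n\geq8\\
\hline
(1,2) & 4n-10 & n\geq3\\
(2,2) & 12n^2-84n+147 & n\geq5\\
(3,2) & \frac{80}{3}n^3-368n^2+\frac{5068}{3}n-2580 & n\geq6\\
\hline
\end{array}
\]
We have no formula for $h\geq3$. Our deletion argument depends on writing a sum of two squares as a
product, and this is special to planar images.

\section{Real Critical Points}\label{sec:real}

Let $h=2$, and suppose that the points and the data are real. By the Cauchy--Binet formula, the Gram
determinant of $F_c$ is the sum of the squares of its Pl\"ucker coordinates. This is the quadric
that appears in \cite{Friedman}, and as there, what matters is that it has no real zeros. The
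orthogonal projection $\Pi_c$ onto $E_c=F_c^\perp$ therefore depends smoothly on $c\in\RR\PP^N$. The
minimum of $R_u$ on the real fiber of $\cC$ over $c$ is the smooth function
\[
  f(c)=\sum_{k=1}^2\big(\|u_k\|^2-\|\Pi_cu_k\|^2\big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:real}]
(a) On each real fiber, $R_u$ is a quadratic function with positive definite Hessian. So the
critical points of $f$ correspond to the real critical points of $R_u$ on $\cC$, with the same
nullity and index. By Lemma~\ref{lem:critical}, they are nondegenerate and satisfy
$c_1\cdots c_n\neq0$, so they are cameras at which (\ref{eqn:error}) is defined. Since $\RR\PP^N$ is
compact, $f$ attains its minimum. The Morse inequalities modulo $2$ give a critical point of each
index $0,\ldots,N$.

\smallskip
(b) We build a special instance and then perturb it. Let $p=\lfloor\frac{n-N}{2N}\rfloor$, and let
$e_0,\ldots,e_N$ be a basis of $\RR^{N+1}$. Take the $N(2p+1)$ points
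\[
  q_{j,s}=e_j+se_0,\qquad 1\leq j\leq N,\quad s=0,1,\ldots,2p,
\]
and place any remaining points at $e_0$. Let $u_2=0$. Let $u_1$ have the entry $(-1)^{(s-1)/2}$ at
$q_{j,s}$ for odd $s$, and zeros elsewhere. Then $|\ip{u_1}{\one}|\leq N$.

For $\gamma\in[0,2p]^N$, define $c$ by $c(e_0)=1$ and $c(e_j)=-\gamma_j$. The points at which $c$
vanishes are linearly independent, so multiplication by $c$ is injective on $W$. Hence $E_c$ has
dimension $N+1$ and varies continuously with $\gamma$ and with small changes of the points. For a
linear form $a$ we have
\[
  \frac{a(q_{j,s})}{c(q_{j,s})}=a(e_0)+\frac{a(e_j)+\gamma_ja(e_0)}{s-\gamma_j}.
\]
So $E_c$ is spanned by $\one,\nu_1,\ldots,\nu_N$, where $\nu_j$ is a unit vector supported on the
$j$th group of points and proportional to $(1/(s-\gamma_j))_s$. When $\gamma_j$ is an integer,
$\nu_j$ is the coordinate vector of $q_{j,\gamma_j}$.

Let $s_0$ be an integer nearest to $\gamma_j$. The entry of $\nu_j$ at $s\neq s_0$ is at most
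$1/|s-s_0|$ in absolute value, so $\|\nu_j\|_1=O(\log n)$. The vectors $\nu_j$ are orthonormal, and
$b=\one-\sum_j\ip{\one}{\nu_j}\nu_j$ is orthogonal to them. We have $\|b\|^2=n-O(\log^2n)$ and
$\ip{u_1}{b}=O(\log^2n)$. Therefore, uniformly in $\gamma$,
\[
  f(c)=\|u_1\|^2-\sum_{j=1}^N\ip{u_1}{\nu_j}^2-\frac{\ip{u_1}{b}^2}{\|b\|^2}
      =\|u_1\|^2-\sum_{j=1}^N\ip{u_1}{\nu_j}^2+O\Big(\frac{\log^4n}{n}\Big).
\]
The $j$th summand depends only on $\gamma_j$. It equals $0$ at even integers and $1$ at odd integers.

Cut $[0,2p]^N$ into $p^N$ cubes of side length $2$. At a boundary point of a cube, some $\gamma_j$ is
an even integer. Moving $\gamma_j$ to the midpoint of its interval lowers $f$ by $1-o(1)$. So for
large $n$, the minimum of $f$ on each cube is strictly smaller than its minimum on the boundary of
that cube. These inequalities persist under small changes of the points and the data. For all
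generic instances near ours, $f$ therefore has a local minimum inside each cube. By the proof of
(a), these give $p^N$ distinct local minima of (\ref{eqn:error}).
\end{proof}

For the pinhole camera, the largest number of local minima over generic instances is thus at least
$(1-o(1))\,n^3/216$, and it is at most the polynomial in Theorem~\ref{thm:main}. We have not required
the world points to lie in front of the camera, and our construction makes use of this freedom. We
do not know the maximal number of local minima under that constraint, nor whether all of the
critical points in Theorem~\ref{thm:main} can be real.

\end{document}
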